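\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}

\newcommand{\C}{\mathcal{C}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\Pairs}{\mathcal{P}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\sigS}{\mathcal{S}}

\begin{document}

\title{Uniform Approximation of VC Classes:\\ Sharp Bounds Across Scales}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Adams and Nobel showed that a VC class admits finite partitions under which
all of its sets have small boundary. The number of cells cannot be bounded in
terms of the dimension and the error. We prove a distribution-free inequality
that implies their theorem: along polynomially separated scales, the attainable
boundary measures sum to at most $k-1+o(1)$, where $k$ is the dual VC
dimension. The constant $k-1$ is optimal for every $k$. When arbitrary
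separation is allowed, the best constant for a given family is an integer or
infinite, it is finite exactly for VC classes, and its largest value in VC
dimension $d$ is $(1+o(1))2^d$. Corollaries include an explicit finitary form of
the Adams--Nobel theorem and a strong regularity lemma for graphs of bounded
VC dimension.
\end{abstract}

\section{Introduction}

Let $(\X,\sigS)$ be a measurable space and $\C\subseteq\sigS$ a non-empty
family. A finite set $D$ is shattered by $\C$ if each of its subsets has the
form $C\cap D$ with $C\in\C$. The VC dimension $\dim(\C)$ is the supremum of the
sizes of shattered sets, and $\C$ is a VC class if it is finite. We write $\vee$
for the join, that is, the partition generated by given sets or partitions. A
collection of $n$ sets is \emph{independent} if its join has $2^n$ non-empty
cells. The dual dimension $\dim^*(\C)$ is the supremum of the sizes of
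independent subfamilies. By Assouad \cite{As}, the two dimensions are finite
together, and then $\dim^*(\C)<2^{\dim(\C)+1}$.

Given a probability measure $\mu$, say that $C$ \emph{splits} $A$ if
$A\cap C$ and $A\setminus C$ both have positive measure. For a finite measurable
partition $\pi$, the boundary $\partial(C:\pi)$ is the union of the cells split
by $C$. Adams and Nobel proved that, for a VC class,
$\sup_{C\in\C}\mu(\partial(C:\pi))$ can be made arbitrarily small, first on
Polish spaces \cite{AN1} and then on all probability spaces \cite{AN2}.
Van Handel \cite{vH} weakened the VC hypothesis and treated classes of
functions, and Kwapie\'n \cite{Kw} gave another account of the proof.

These arguments rely on weak compactness and give no estimates. Bounds on
$|\pi|$ or on bracketing numbers that are free of $\mu$ are known under
geometric or model-theoretic hypotheses \cite{CS,DGM}, but they fail for general
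VC classes. Building on \cite{AHW}, van Handel \cite[Proposition 1.7]{vH} found a
class of dimension two whose bracketing numbers grow arbitrarily fast as $\mu$
varies. Kwapie\'n \cite{Kw} raised the problem of finding a more effective
proof. We give one, and show that the quantity which can be bounded is the
number of scales at which approximation fails.

\subsection{Principal Results}

By a \emph{list} we mean a sequence $\N_1,\ldots,\N_L$ of finite, non-empty
subfamilies of $\C$. For a list we always write
\[
n_j\ =\ 1+|\N_1|+\cdots+|\N_{j-1}| .
\]

\begin{thm}\label{Main}
Suppose that $\dim^*(\C)\le k$, where $k\ge1$. For every probability measure
$\mu$, every list $\N_1,\ldots,\N_L$ and every integer $s\ge1$, there are
measurable partitions $\pi_1,\ldots,\pi_L$ such that
\[
|\pi_j|\ \le\ L^{k-1}\max\{n_j^k,\,2s\}
\qquad\mbox{and}\qquad
\sum_{j=1}^L\ \max_{C\in\N_j}\mu(\partial(C:\pi_j))\ \le\ k-1+\frac{2L}{s}.
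\]
\end{thm}

The bound on $|\pi_j|$ involves only the families that precede $\N_j$, so $\N_j$
may be arbitrarily large compared with $\pi_j$. We regard $j$ as a scale.
Approximation may fail at any given scale, but the boundary can exceed $\epsilon$
at no more than about $(k-1)/\epsilon$ of them.

One may ask whether larger partitions would give a smaller constant. For a
finite family $\N$, let
\[
b_\mu(\N,m)\ =\ \inf_{|\pi|\le m}\ \max_{C\in\N}\mu(\partial(C:\pi)).
\]
Define the \emph{index} $\kappa(\C)\in[0,\infty]$ as the infimum of the numbers
$c$ with the following property: for all $L\ge1$ and $\eta>0$ there is a
non-decreasing $\Phi:\mathbb N\to\mathbb N$ such that
\[
\sum_{j=1}^L b_\mu(\N_j,\Phi(n_j))\ \le\ c+\eta
\quad\mbox{for every $\mu$ and every list of length $L$.}
\]

\begin{thm}\label{Sharp}
\begin{enumerate}
\item[(a)] The index $\kappa(\C)$ is finite if and only if $\C$ is a VC class,
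and in that case it is an integer.
\item[(b)] For each $k\ge1$, the largest index of a family with
$\dim^*(\C)\le k$ is exactly $k-1$.
\item[(c)] The largest index of a family with $\dim(\C)\le d$ lies between
$(1-O(d^{-1/2}\log d))\,2^d$ and $2^d-1$.
\end{enumerate}
\end{thm}

Thus the constant in Theorem \ref{Main} cannot be lowered, however large the
partitions are allowed to be. The VC hypothesis is also necessary for an
inequality of this kind, although it is not necessary for the qualitative
theorem \cite{vH}. We do not claim that the exponent in the bound on $|\pi_j|$ is
optimal, and in (c) the function $\Phi$ that we obtain is doubly exponential in a
polynomial.

Section \ref{Cors} contains corollaries of Theorem \ref{Main}. The two theorems
are proved in Sections \ref{PfMain} and \ref{PfSharp}.

\section{Corollaries of Theorem \ref{Main}}\label{Cors}

\subsection{Uniform Approximation and Bracketing}

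For measurable $V\subseteq U$, the bracket $[V,U]$ consists of the sets $C$ with
$V\subseteq C\subseteq U$ up to null sets. We call $U\setminus V$ its
\emph{gap}. Suppose that a family is covered by $R$ brackets whose gaps have
measure at most $\epsilon$. Then the join of the partitions
$\{V,U\setminus V,U^c\}$ has at most $3^R$ cells, and gives each member of the
family a boundary of measure at most $\epsilon$. We use this fact several times.

\begin{lem}\label{Compact}
If $b_\mu(\N,m)<\epsilon$ for every finite $\N\subseteq\C$, then some partition
$\pi$ with at most $3^{3^m}$ cells satisfies
$\sup_{C\in\C}\mu(\partial(C:\pi))\le\epsilon$.
\end{lem}

\noindent{\bf Proof:}
Call a family narrow if
$\mu(\bigcup\mathcal F\setminus\bigcap\mathcal F)\le\epsilon$ for each finite
non-empty subfamily $\mathcal F$. Given a finite $\N$, take a partition supplied
by the hypothesis. Color each $C\in\N$ by recording whether each cell is
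essentially inside $C$, essentially outside $C$, or split. This divides $\N$ into
at most $3^m$ narrow families. By Tychonoff's theorem, $\C$ itself can be divided
in this way. The essential union and essential intersection of a narrow family
are attained on a countable subfamily, so they define a bracket whose gap has
measure at most $\epsilon$. \qed

\begin{cor}[Adams and Nobel \cite{AN1,AN2}]\label{AN}
If $\C$ is a VC class, then for every $\mu$ and $\epsilon>0$ some finite
partition $\pi$ satisfies $\sup_{C\in\C}\mu(\partial(C:\pi))\le\epsilon$.
\end{cor}

\noindent{\bf Proof:}
Otherwise Lemma \ref{Compact} gives, for every $m$, a finite $\N$ with
$b_\mu(\N,m)\ge\epsilon$. Take $k\ge\max\{1,\dim^*(\C)\}$, $L>k/\epsilon$ and
$s=2L$. Choose $\N_1,\ldots,\N_L$ in turn, using
$m=L^{k-1}\max\{n_j^k,2s\}$ at step $j$. Theorem \ref{Main} then gives
$L\epsilon\le k$, a contradiction. \qed

\medskip
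\noindent{\bf Remark:}
For countable classes, finite bracketing numbers and the uniform ergodic theorem
follow as in \cite{AN1}; we obtain no rate in the latter. Lemma \ref{Compact}
also shows that $\kappa(\C)=0$ if and only if, for each $\epsilon$, the partition
in Corollary \ref{AN} can be chosen with a number of cells bounded independently
of $\mu$.

\subsection{Explicit Bounds for the Whole Class}

For $\delta\ge0$ define
\[
\partial_\delta(C:\pi)\ =\ \bigcup\,\{A\in\pi:\ \mu(A\cap C)>\delta\mu(A)
\mbox{ and }\mu(A\setminus C)>\delta\mu(A)\},
\]
so that $\partial_0=\partial$. As in the strong regularity lemma \cite{AFKS}, we
let the tolerance $\delta$ tend to zero at an arbitrary prescribed rate in the
number of cells.

\begin{cor}\label{Explicit}
Let $\dim(\C)\le d$ and $\dim^*(\C)\le k$, where $d,k\ge1$. Let $0<\epsilon<1$,
let $L>(k-1)/\epsilon$ be an integer, and put $\eta=\min\{1,L\epsilon-k+1\}$ and
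$K=60L^3/\eta$. Given a non-decreasing $F:\mathbb N\to[1,\infty)$, define
\[
m_1=\lceil K^{dk}\rceil,\qquad m_{j+1}=\lceil (KF(m_j))^{dk}\rceil .
\]
Then for every $\mu$ there is a partition $\pi$ with at most $m_L$ cells such that
\begin{equation}\label{tol}
\sup_{C\in\C}\mu\big(\partial_{1/F(|\pi|)}(C:\pi)\big)\ \le\ \epsilon .
\end{equation}
\end{cor}

\noindent{\bf Proof:}
Put $\delta_0=1$, $\delta_j=1/F(m_j)$ and $\gamma_j=\eta\delta_j/(2L)$. The $m_j$
are non-decreasing, so the $\delta_j$ are non-increasing. Let $\N_j$ be a maximal
subfamily whose members are at distance greater than $\gamma_j$ from one another
in $L_1(\mu)$. Haussler's packing bound \cite{Ha} states that
$|\N_j|\le e(d+1)(2e/\gamma_j)^d$, which is at most $(30/\gamma_j)^d$. Hence
$n_j\le L\,(60L/(\eta\delta_{j-1}))^d$. Theorem \ref{Main} with
$s=\lceil4L/\eta\rceil$ gives partitions with
\[
|\pi_j|\ \le\ L^{2k-1}\big(60L/(\eta\delta_{j-1})\big)^{dk}
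\ \le\ (K/\delta_{j-1})^{dk}\ \le\ m_j .
\]
Given $C\in\C$, choose $C'\in\N_j$ with $\mu(C\triangle C')\le\gamma_j$. A cell
$A$ of $\partial_{\delta_j}(C:\pi_j)$ that is not split by $C'$ satisfies
$\mu(A\cap(C\triangle C'))>\delta_j\mu(A)$. Such cells have total measure at most
$\gamma_j/\delta_j=\eta/(2L)$. Therefore
\[
\sum_{j=1}^L\ \sup_{C\in\C}\mu(\partial_{\delta_j}(C:\pi_j))
\ \le\ k-1+\eta\ \le\ L\epsilon .
\]
Some term is at most $\epsilon$, and $1/F(|\pi_j|)\ge\delta_j$. \qed

\medskip
With the least admissible $L$, the function $F$ is applied
$\lfloor(k-1)/\epsilon\rfloor$ times. The next result, proved in
Section \ref{Lower}, shows that $\lceil(k-1)/\epsilon\rceil-1$ applications are
necessary. The two counts agree unless $(k-1)/\epsilon$ is an integer.

\begin{prop}\label{Iter}
Let $0<\epsilon<1$, and let $k\ge2$ and $R\ge1$ be integers with $R\epsilon<k-1$.
There is a $c>0$ with the following property. Given a non-decreasing $F$ with
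$F(m)\ge m/c$, put $u_0=1$ and $u_j=\lfloor cF(u_{j-1})\rfloor$. Then there is a
finite family $\C$ in $[0,1)$ with $\dim^*(\C)\le k$ such that, under Lebesgue
measure, every partition satisfying (\ref{tol}) has more than $u_R$ cells.
\end{prop}

For example, if $F(m)=2^m/c$ then $u_R$ is a tower of twos of height $R$.

\subsection{Strong Regularity for Graphs}

A graph whose neighborhoods have bounded VC dimension has a small partition in
which most pairs of parts have edge density near $0$ or $1$ \cite{AFN,LS}.
Densities within an arbitrary function of the number of parts have been obtained
for the narrower class of stable graphs; see \cite{CT} and the references there.
If a small proportion of exceptional pairs is allowed, bounded VC dimension
suffices.

\begin{cor}\label{Graph}
Let $d\ge1$, $0<\epsilon<1$, and let $F:\mathbb N\to[1,\infty)$ be
non-decreasing. Let $m_*$ be the bound of Corollary \ref{Explicit} for $k=d$,
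error $\epsilon/2$, and the function $\tilde F(m)=2F(m3^m)/\epsilon$. Every graph
on $n$ vertices whose neighborhoods have VC dimension at most $d$ has a vertex
partition into $M\le m_*3^{m_*}$ parts such that the pairs of parts with density
strictly between $1/F(M)$ and $1-1/F(M)$ contain at most $\epsilon n^2$ ordered
pairs of vertices.
\end{cor}

\noindent{\bf Proof:}
By symmetry the neighborhoods have dual dimension at most $d$. Apply Corollary
\ref{Explicit} with the uniform measure to obtain $\pi$ with $m\le m_*$ cells, and
put $\delta=1/\tilde F(m)$. For a cell $A$ and a vertex $y$, assign the label $0$
if the neighborhood of $y$ has density at most $\delta$ in $A$, the label $*$ if
the density is in $(\delta,1-\delta)$, and the label $1$ otherwise. Refine $\pi$
according to the label vector of $y$. This gives $M\le m3^m$ parts, and each
ordered pair of parts inherits a single label.

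Pairs labeled $*$ contain at most $\epsilon n^2/2$ pairs of vertices. Among the
remaining pairs of vertices, at most $\delta n^2$ have an adjacency that disagrees
with their label. A pair of parts labeled $0$ or $1$ with density in the stated
range has a proportion greater than $1/F(M)$ of such disagreements. These pairs
of parts therefore contain at most $\delta F(M)n^2\le\epsilon n^2/2$ pairs of
vertices. \qed

\section{Proof of Theorem \ref{Main}}\label{PfMain}

The idea of adjoining boundary sets to other partitions in order to produce
independent sets is due to Adams and Nobel \cite{AN1,AN2}, whose splitting sets
are obtained from weak limits of boundaries. Here the sets that can occur at
coarser scales form a finite family known in advance, and this allows a single
boundary to replace each limit.

\subsection{Reduction to a Finite Space}\label{Reduce}

Fix $\mu$ and a list. Form the join of all the sets in the list, discard its null
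cells, and collapse each remaining cell to a point. Neither dimension increases.
A partition of the new space lifts to one of $\X$, with the same size and
boundary measures, on attaching the null cells to any one of its cells. We may
thus assume that $\X$ is finite and that every point has positive mass.

For $1\le j\le L+1$ let $J_j$ be the join of the sets in
$\N_1,\ldots,\N_{j-1}$. The Sauer--Shelah lemma \cite{Ma}, applied to the dual
family, gives
\begin{equation}\label{sauer}
|J_j|\ \le\ \sum_{i\le k}\binom{n_j-1}{i}\ \le\ n_j^k .
\end{equation}

\subsection{Selection of Boundaries}

It is convenient to work with pairs $(U,V)$ of disjoint sets. Let
$\partial(U,V:\rho)$ be the union of the cells of $\rho$ that meet both $U$ and
$V$. Call $(U_1,V_1),\ldots,(U_t,V_t)$ \emph{independent on $Q$} if $Q$ meets each
of the $2^t$ intersections formed by choosing one set from every pair. When $Q=\X$
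we simply call them independent.

\begin{lem}\label{Select}
Let $r\ge0$ be an integer. For $1\le j\le L$ let $\Pairs_j$ be a non-empty
collection of pairs of disjoint $J_{j+1}$-measurable sets. There are partitions
$\sigma_j$ with at most $L^r$ cells, and $\sigma_j$-measurable sets $W_j$, such
that the following hold with $\rho_j=J_j\vee\sigma_j$.
\begin{enumerate}
\item[(i)] $\sum_{j=1}^L\max_{(U,V)\in\Pairs_j}
\mu(\partial(U,V:\rho_j)\setminus W_j)\le r$.
\item[(ii)] If $t\ge1$ pairs from $\Pairs_j$ are independent on a cell
$Q\subseteq W_j$ of $\sigma_j$, then $\bigcup_i\Pairs_i$ contains $t+r$
independent pairs.
\end{enumerate}
In particular, if $\bigcup_i\Pairs_i$ contains no $r+1$ independent pairs, then
\begin{equation}\label{pairs}
\sum_{j=1}^L\ \max_{(U,V)\in\Pairs_j}\mu(\partial(U,V:\rho_j))\ \le\ r .
\end{equation}
\end{lem}

\noindent{\bf Proof:}
We define sets $B_L,B_{L-1},\ldots,B_1$ in this order. At stage $j$ let
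$\sigma_j=B_{j+1}\vee\cdots\vee B_L$, which is trivial when $j=L$. Let $W_j$ be
the set of points lying in at least $r$ of $B_{j+1},\ldots,B_L$. Choose
$(U_j,V_j)\in\Pairs_j$ to maximize the measure of
\[
B_j\ =\ \partial(U_j,V_j:\rho_j)\setminus W_j .
\]
Since $W_j$ is $\rho_j$-measurable, $B_j$ is a union of cells of $\rho_j$, each of
which meets both $U_j$ and $V_j$.

No point lies in $r+1$ of the sets $B_j$. Indeed, if $j$ were the least of the
$r+1$ indices, the point would lie in both $B_j$ and $W_j$. Integrating gives (i).
It also follows that $|\sigma_j|\le\sum_{i\le r}\binom{L-1}{i}\le L^r$.

For $j<L$, the set $B_{j+1}$ is $\rho_{j+1}$-measurable, and so
\[
\rho_{j+1}\ =\ J_{j+1}\vee B_{j+1}\vee\sigma_{j+1}\ =\ J_{j+1}\vee\sigma_j .
\]
Thus $\rho_{j+1}$ refines $\rho_j$, and it makes $U_j$ and $V_j$ measurable.

Assertion (ii) is trivial when $r=0$, so let $r\ge1$. There are indices
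$j<i_1<\cdots<i_r$ with $Q\subseteq B_{i_1}\cap\cdots\cap B_{i_r}$. Let $E$ be the
intersection of $Q$ with one set from each of the $t$ given pairs. Then $E$ is
non-empty and $\rho_{j+1}$-measurable. It is therefore a union of cells of
$\rho_{i_1}$ inside $B_{i_1}$, so $E\cap U_{i_1}$ and $E\cap V_{i_1}$ are non-empty.
If $r\ge2$, each of these two sets is a union of cells of $\rho_{i_2}$ inside
$B_{i_2}$, and so meets both $U_{i_2}$ and $V_{i_2}$. Continuing, we find that
$(U_{i_1},V_{i_1}),\ldots,(U_{i_r},V_{i_r})$ are independent on $E$. This holds for
all $2^t$ choices of $E$, which proves (ii).

Under the final hypothesis, (ii) with $t=1$ shows that $\partial(U,V:\rho_j)$
misses $W_j$ for every $(U,V)\in\Pairs_j$. Then (i) gives (\ref{pairs}). \qed

\medskip
\noindent{\bf Remark:}
The lemma uses only that each $J_{j+1}$ refines $J_j$. It therefore applies to the
pairs $(\{f<\alpha\},\{f>\beta\})$ used in \cite{vH} for classes of functions,
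with $|J_j|\le3^{n_j-1}$. It gives (\ref{pairs}) whenever no $r+1$ of these pairs
are independent.

\subsection{Families Without Independent Pairs}

Applied to the pairs $(C,C^c)$, inequality (\ref{pairs}) already gives a bound
with $k$ in place of $k-1$. The following lemma supplies the last unit.

\begin{lem}\label{Laminar}
Let $Q\subseteq\X$ be non-empty, and suppose that there are no $C,C'\in\N$ whose
join has four cells meeting $Q$. For each $s\ge1$ there is a partition of $Q$ into
at most $2s$ cells such that the cells split by any $C\in\N$ have total measure at
most $2\mu(Q)/s$.
\end{lem}

\noindent{\bf Proof:}
Fix $x_0\in Q$, and replace each $C$ by whichever of $Q\cap C$ and $Q\setminus C$
omits $x_0$. Any two of the resulting sets are disjoint or nested. Hence $Q$ can
be ordered so that each of them consists of consecutive points.

In this order, assign to the points consecutive intervals $(a,a']$ filling
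$(0,\mu(Q)]$, with lengths equal to their masses. Mark the numbers $i\mu(Q)/s$ for
$1\le i\le s$. Each point whose interval contains a mark forms a cell by itself.
The other points are grouped according to the first mark to their right. There
are at most $s$ cells of each kind. Each cell of the second kind consists of
consecutive points and has measure at most $\mu(Q)/s$. A set of consecutive
points splits at most two of these cells, and it splits no singleton. \qed

\subsection{Completion of the Proof}

Apply Lemma \ref{Select} with $r=k-1$ and $\Pairs_j=\{(C,C^c):C\in\N_j\}$. Since
$\C$ contains no $k+1$ independent sets, assertion (ii) with $t=2$ shows that
$\N_j$ satisfies the hypothesis of Lemma \ref{Laminar} on each cell
$Q\subseteq W_j$ of $\sigma_j$. Define $\pi_j$ by using Lemma \ref{Laminar} on
these cells, and by using $\rho_j$ outside $W_j$.

Each of the at most $L^{k-1}$ cells of $\sigma_j$ is cut into at most
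$\max\{|J_j|,2s\}$ pieces, so (\ref{sauer}) gives the bound on $|\pi_j|$. For
$C\in\N_j$,
\[
\mu(\partial(C:\pi_j))\ \le\ \mu(\partial(C:\rho_j)\setminus W_j)+2\mu(W_j)/s .
\]
Taking maxima, summing over $j$ and using (i) completes the proof. \qed

\section{Proof of Theorem \ref{Sharp}}\label{PfSharp}

\subsection{Integrality of the Index}

Say that $\C$ \emph{has depth $r$} if, for every $\theta>0$ and every
non-decreasing $\Phi$, there are a measure $\mu$ and a list of length $r$ with
$b_\mu(\N_j,\Phi(n_j))\ge1-\theta$ for all $j$. Every family has depth $0$, and
depth $r$ clearly implies $\kappa(\C)\ge r$. The next lemma therefore shows that
$\kappa(\C)$ is the supremum of the depths of $\C$. The repeated shrinking of gaps
in its proof is a familiar device; compare \cite{CS,DGM}.

\begin{lem}\label{Depth}
If $\C$ does not have depth $r+1$, then $\kappa(\C)\le r$.
\end{lem}

\noindent{\bf Proof:}
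Let $\theta_0$ and $\Phi_0$ witness the failure of depth $r+1$. Fix $L$ and
$\eta$, and put $\theta=\theta_0\eta/(L2^L)$. Consider any $\mu$ and any list of
length $L$.

Fix $j$ and let $m=\Phi_0(n_j)+1$. Call a set $G$ \emph{reducible} if it has a
partition into at most $m$ cells under which every $C\in\N_j$ has boundary of
measure at most $\mu(G)-\theta$. Suppose that a bracket has a reducible gap $G$.
Classify the members of $\N_j$ in this bracket by whether they essentially
contain, essentially miss, or split each cell. This covers them by at most $3^m$
brackets with gaps of measure at most $\mu(G)-\theta$. Start from
$[\emptyset,\X]$ and repeat. After at most $1/\theta$ generations, $\N_j$ is
covered by at most $3^{m/\theta}$ brackets with irreducible gaps. If $G_j$ is one
of these gaps of largest measure, then
\[
b_\mu(\N_j,\Phi(n_j))\le\mu(G_j),\qquad\mbox{where}\quad
\Phi(n)=3^{3^{\lceil(\Phi_0(n)+1)/\theta\rceil}} .
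\]

It remains to show that $\sum_j\mu(G_j)\le r+\eta$. If this fails, the points
lying in more than $r$ of the $G_j$ have measure greater than $\eta/L$. Some $r+1$
of the $G_j$ then have an intersection $Q$ with $\mu(Q)\ge\eta/(L2^L)$. Put
$\nu=\mu(\cdot\mid Q)$.

Let $j$ be one of these $r+1$ indices, and let $|\pi|\le\Phi_0(n_j)$. Partition
$G_j$ into $G_j\setminus Q$ and the sets $A\cap Q$ with $A\in\pi$. By
irreducibility, some $C\in\N_j$ leaves unsplit only cells of total $\mu$-measure
less than $\theta$. Hence
\[
b_\nu(\N_j,\Phi_0(n_j))\ \ge\ 1-\theta/\mu(Q)\ \ge\ 1-\theta_0 .
\]
Passing to the sublist formed by the $r+1$ indices can only decrease the numbers
$n_j$. This contradicts the choice of $\theta_0$ and $\Phi_0$. \qed

\medskip
Theorem \ref{Main} shows that VC classes have finite index. To finish part (a),
suppose that $\dim^*(\C)=\infty$, and fix $r$, $\Phi$ and $0<\theta<1$. Choose sizes
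\[
|\N_j|\ \ge\ (2/\theta)\log_2(2\Phi(n_j)/\theta),\qquad j=1,\ldots,r,
\]
in turn. Obtain the $\N_j$ by dividing up one independent subfamily, and let $\mu$
give equal mass to one point in each cell of its join.

A set left unsplit by $t$ members of $\N_j$ has measure at most $2^{-t}$. In a
partition with at most $m=\Phi(n_j)$ cells, the cells of measure less than
$\theta/(2m)$ have total measure at most $\theta/2$. Every other cell is split by
all but a proportion $\theta/2$ of $\N_j$. Averaging over $\N_j$ gives
$b_\mu(\N_j,m)\ge1-\theta$. Thus $\C$ has every depth, and (a) follows.

\medskip
\noindent{\bf Remark:}
Suppose that $\kappa(\C)=r$ is finite and positive. Concatenate $n$ lists
witnessing depth $r$, shifting the argument of $\Phi$ each time by the total size
of the earlier lists, and average their measures. This gives $rn$ scales with
$b_\mu(\N_j,\Phi(n_j))\ge(1-\theta)/n$. So for each individual class, the largest
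possible number of scales with error $\epsilon$ is asymptotic to
$\kappa(\C)/\epsilon$.

\subsection{The Upper Bound in Terms of the VC Dimension}

Theorem \ref{Main} and Assouad's inequality give $\kappa(\C)\le2^{d+1}-2$. To gain
a factor of two we extract two sets from each scale. We need the following theorem
of Bousquet, Lochet and Thomass\'e \cite{BLT}.

\begin{quote}
There is a function $f(m)=O(m^{m+2}\log 2m)$ with the following property. Suppose
that a finite set $T$ carries at most $m$ quasi-orders, and that any two elements
are comparable in at least one of them. Then there is a subset of size at most
$f(m)$ such that every element of $T$ lies below a member of this subset in one
of the quasi-orders.
\end{quote}

\begin{lem}\label{Compare}
Let $\X$ be finite, $|\rho|\le m$ and $0<\theta<1$. Suppose that
$\mu(\partial(C\setminus C',C'\setminus C:\rho))\le w$ for all $C,C'\in\N$. Then
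$b_\mu(\N,3^R)\le w+\theta$, where
$R=(m2^mf(m))^{m\lceil\log_2(1/\theta)\rceil}$.
\end{lem}

\noindent{\bf Proof:}
Given a bracket $[V,U]$ with gap $G$, call a cell $A\in\rho$ \emph{wide} if
$\mu(A\cap G)>\theta\mu(A)$. If the wide cells have total measure at most $w$, then
$\mu(G)\le w+\theta$, and we keep the bracket. Otherwise any two members of $\N$
have nested traces on some wide cell.

In the latter case, call a member $C$ of $\N$ in the bracket \emph{low} on $A$ if
$\mu(C\cap A\cap G)\le\mu(A\cap G)/2$, and \emph{high} on $A$ if not. Divide these
members into at most $2^m$ groups according to the wide cells on which they are
low. Within a group, define a quasi-order for each wide cell $A$. Let $C\le_AC'$
mean $C\cap A\subseteq C'\cap A$ if the group is low on $A$, and
$C\cap A\supseteq C'\cap A$ if it is high. The quoted theorem supplies at most
$f(m)$ members $C'$ such that every $C$ in the group satisfies $C\le_AC'$ for one
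of them and some $A$.

For each such $C'$ and each wide $A$, form a new bracket. In the low case replace
$U\cap A$ by $C'\cap A$, and in the high case replace $V\cap A$ by $C'\cap A$. The
new brackets cover the group, and each at least halves the measure of the gap in
one wide cell. Over all groups there are at most $m2^mf(m)$ of them.

Start from $[\emptyset,\X]$. A cell is no longer wide after
$\lceil\log_2(1/\theta)\rceil$ halvings, so the process ends within
$m\lceil\log_2(1/\theta)\rceil$ generations. It covers $\N$ by at most $R$ brackets
with gaps of measure at most $w+\theta$. \qed

\medskip
Now let $\dim(\C)\le d$, fix $\mu$ and a list, and make the reduction of Section
\ref{Reduce}. Put
\[
\Pairs_j=\{(C\setminus C',\,C'\setminus C):\ C,C'\in\N_j\}.
\]
No $2^d$ of these pairs are independent. To see this, suppose that
$(C_i\setminus C_i',C_i'\setminus C_i)$, $1\le i\le2^d$, are independent. List the
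complementary pairs of subsets of $\{0,\ldots,d\}$ as $\{S_i,S_i^c\}$,
$1\le i\le 2^d$. For each $a\in\{0,\ldots,d\}$ there is a point $x_a$ that lies in
$C_i\setminus C_i'$ when $a\in S_i$, and in $C_i'\setminus C_i$ otherwise. Then
$C_i$ selects the points indexed by $S_i$, and $C_i'$ selects those indexed by
$S_i^c$. Thus $d+1$ points are shattered, which is impossible.

Inequality (\ref{pairs}) therefore holds with $r=2^d-1$ and
$|\rho_j|\le L^rn_j^k$, where $k=2^{d+1}-1$. Applying Lemma \ref{Compare} to each
$\N_j$ and $\rho_j$, with $\theta\le\eta/L$, gives $\kappa(\C)\le2^d-1$.

\subsection{Lower Bounds}\label{Lower}

Finite planes were used as obstructions at a single scale in \cite{AHW}, and on
disjoint supports in \cite{vH}. We superimpose planes on a common space and nest
their point sets, so that each additional plane costs only one unit of dual
dimension. Let $\lambda$ denote Lebesgue measure on $[0,1)$.

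\begin{lem}\label{Planes}
Let $w_1,\ldots,w_L\in[0,1]$ have sum at most $k-1$, where $k\ge2$. Let
$0<\theta<1$, and let $m_1\le\cdots\le m_L$ be positive integers. There are
families $\N_j$ of Borel subsets of $[0,1)$, with $|\N_j|\le8(m_j/\theta)^2$, such
that
\begin{enumerate}
\item[(i)] $\dim^*(\N_1\cup\cdots\cup\N_L)\le k$;
\item[(ii)] if $|\pi|\le m_j$ and $0\le\delta\le\theta^2/(4m_j)$, then
$\lambda(\partial_\delta(C:\pi))\ge w_j-8\theta$ for some $C\in\N_j$.
\end{enumerate}
\end{lem}

\noindent{\bf Proof:}
Let $q_j$ be the least power of two with $q_j\ge m_j/\theta$. Call the half-open
dyadic intervals of length $q_j^{-2}$ the \emph{atoms of level $j$}, and identify
them in any way with the points of the affine plane over $\mathbb F_{q_j}$. Each
line is then a union of $q_j$ atoms, and two distinct lines share at most one.

Round each $w_j$ down to a multiple of $q_1^{-2}$, losing at most $\theta$. Lay
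arcs $E_1,\ldots,E_L$ of these lengths end to end around the circle $[0,1)$,
starting at $0$. Every point lies in at most $k-1$ arcs. Define
\[
\N_j=\{\ell\cap E_j:\ \ell\mbox{ a line of level }j\}.
\]
This family has at most $q_j^2+q_j\le8(m_j/\theta)^2$ members.

\medskip
\noindent{\bf Dual dimension.}
Take an independent subfamily, and assign to each of its members a level from
which it comes. The members have a common point, so at most $k-1$ levels occur. If
no level occurs twice, we are done. Otherwise let $j$ be the largest repeated
level, and let $C,C'$ be two members of that level. Then $C\cap C'$ lies in one
atom of level $j$. Every set of level at most $j$ contains or misses this atom, so
by independence the subfamily has no third member of level at most $j$. Each
larger level occurs at most once. The subfamily thus has at most $k$ members.

\medskip
\noindent{\bf Boundaries.}
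Write $q=q_j$, and let $C=\ell\cap E_j$ for a uniformly random line $\ell$. For
$A\in\pi$ put $a_A=\lambda(A\cap E_j)$ and
\[
Z_A\ =\ q^2\lambda(A\cap C)\ =\ \sum_{I\subseteq\ell}q^2\lambda(A\cap E_j\cap I),
\]
where $I$ ranges over atoms of level $j$. Each summand lies in $[0,1]$. An atom
belongs to $\ell$ with probability $1/q$, and two distinct atoms do so with
probability $1/(q^2+q)<q^{-2}$. Hence $\mathbb EZ_A=qa_A$ and
$\mathrm{Var}\,Z_A\le qa_A$. By Chebyshev's inequality,
$a_A\,\mathbb P(Z_A\le qa_A/2)\le4/q$. We may therefore fix $C$ so that the cells
with $\lambda(A\cap C)\le a_A/(2q)$ contribute at most $4m_j/q\le4\theta$ to the
sum $\sum_Aa_A=\lambda(E_j)$.

The cells with $a_A<\theta\lambda(A)$ contribute at most $\theta$ to this sum. The
cells with $\lambda(A\setminus C)\le\delta\lambda(A)$ satisfy
$\lambda(A)\le2\lambda(A\cap C)$, so they contribute at most $2/q\le2\theta$. Every
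remaining cell has
\[
\lambda(A\cap C)>\theta\lambda(A)/(2q)\ge\delta\lambda(A)
\quad\mbox{and}\quad\lambda(A\setminus C)>\delta\lambda(A).
\]
These cells lie in $\partial_\delta(C:\pi)$, and their total measure is at least
$\lambda(E_j)-7\theta\ge w_j-8\theta$. \qed

\medskip
\noindent{\bf Proof of Proposition \ref{Iter}:}
Let $w=\min\{1,(k-1)/R\}$, which exceeds $\epsilon$. Put $\theta=(w-\epsilon)/9$
and $c=\theta^2/4$. The $u_j$ are non-decreasing, so Lemma \ref{Planes} applies
with $L=R$, $w_j=w$ and $m_j=u_j$. If $|\pi|\le u_R$, then
$u_{j-1}\le|\pi|\le u_j$ for some $j$, and
\[
1/F(|\pi|)\ \le\ 1/F(u_{j-1})\ \le\ \theta^2/(4u_j).
\]
The left side of (\ref{tol}) is then at least $w-8\theta>\epsilon$. \qed

\medskip
\noindent{\bf Proof of Theorem \ref{Sharp}(b):}
The upper bound is Theorem \ref{Main}, and there is nothing more to prove when
$k=1$. For $r\ge1$, consider the families of Lemma \ref{Planes} with $L=r$,
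$k=r+1$ and $w_1=\cdots=w_r=1$, for all rational $\theta$ and all
$m_1\le\cdots\le m_r$. Place them on disjoint copies of $[0,1)$, and let $\C_r$ be
their union.

An independent subfamily of $\C_r$ has a common point, so it comes from one copy.
The argument for Lemma \ref{Planes}(i) used only intersections contained in a
member of the subfamily, and so gives $\dim^*(\C_r)\le r+1$. Given $\Phi$ and
$\theta$, the size of $\N_j$ is bounded in terms of $m_j$ and $\theta$. We may thus
choose the $m_j$ in turn so that $m_j\ge\Phi(n_j)$. Lemma \ref{Planes}(ii) with
$\delta=0$ shows that $\C_r$ has depth $r$. Hence $\kappa(\C_r)=r$. \qed

\medskip
\noindent{\bf Proof of Theorem \ref{Sharp}(c):}
It remains to bound $\dim(\C_r)$. Suppose that $\C_r$ shatters a set $T$ of size
$D=d+1\ge3$. Then $T$ lies in one copy of $[0,1)$. Put $t=\lceil\log_2D\rceil$, and
call a level of this copy \emph{crowded} if one of its atoms contains at least $t$
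points of $T$.

If there are crowded levels, choose $t$ points of $T$ in one atom of the last of
them. Since atoms are nested, every set of a crowded level contains or misses all
of these points. The crowded levels together therefore select at most $2^{D-t+1}$
subsets of $T$. At any other level, two distinct lines share fewer than $t$ points
of $T$, so at most one line contains $(D+t)/2$ or more points of $T$. As $T$ is
shattered,
\[
r\ \ge\ \sum_{i\ge(D+t)/2}\binom Di\ -\ 2^{D-t+1}
\ =\ \big(1-O(d^{-1/2}\log d)\big)\,2^d .
\]
The last estimate uses $\max_i\binom Di=O(2^D/\sqrt D)$. For large $d$, take $r$ to
be the largest integer violating the inequality. Then $\dim(\C_r)\le d$ and
$\kappa(\C_r)=r$, as required. \qed

\end{document}
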